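# Adaptive functional regression without linearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the prediction of a scalar response from a Gaussian random function when the regression functional is only known to have a concave modulus of continuity $\omega$. For linear functionals, Comte and Johannes [*Ann. Statist.* **40** (2012) 2765–2797] gave a fully data-driven minimax estimator. Without linearity, the classical rates are expressed through small-ball probabilities. We determine the minimax prediction risk for every covariance operator, every modulus and every sample size, up to constants that depend only on the signal-to-noise ratio. It balances $\omega(h)^2$ against $N(h)/n$, where $N(h)$ counts the integer points of the ellipsoid $\sum_j k_j^2/\lambda_j<h^{-2}$ built from the eigenvalues of the covariance operator. For Lipschitz functionals of Brownian motion the rate is $(\log n)^{-3}$. This is faster than the small-ball rate $(\log n)^{-1}$, and no kernel or nearest neighbour average with design-based weights attains it. We then construct one data-driven estimator that attains the minimax risk without knowing the covariance operator, the modulus, or the weighted norm in which continuity holds. If the functional is linear, the same estimator attains the rate of the linear model up to a remainder $(\log n)^4/n$.

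## 1. Introduction

Scalar-on-function regression describes a real response $Y$ through a random element $X$ of a separable Hilbert space $(\mathbb H,|\cdot|)$, typically a curve. We consider the model
$$Y=f(X)+\sigma\varepsilon,\qquad\sigma>0.\tag{1.1}$$
Here $X$ is centred Gaussian with law $\mu$ and covariance operator $\Gamma\neq0$, and $\varepsilon$ is standard normal and independent of $X$. We write $\lambda_1\ge\lambda_2\ge\dots$ for the eigenvalues of $\Gamma$ and $\|\cdot\|_p$ for the norm of $L^p(\mu)$. An estimator $\hat f$ based on an i.i.d. sample of size $n$ is judged by its prediction risk $\mathbb E\|\hat f-f\|_2^2$.

Most of the theory concerns linear functionals $f=\langle\beta,\cdot\rangle$. Let $[x]_j$ denote the coefficients of $x$ in a fixed orthonormal basis. Cardot and Johannes [5] found the minimax rates over the ellipsoids $\mathcal F_b^r=\{\beta:\sum_jb_j[\beta]_j^2\le r\}$. Comte and Johannes [7] attained them without knowledge of the weights $b$ or of the decay of the eigenvalues. Later work has sharpened the analysis of principal component regression [10, 12] and has treated discretely observed curves [18], always under linearity.

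Now $\beta\in\mathcal F_b^r$ holds exactly when $\langle\beta,\cdot\rangle$ is $\sqrt r$-Lipschitz for the norm $(\sum_j[x]_j^2/b_j)^{1/2}$. The ellipsoid is thus the linear part of a Lipschitz ball. We ask for the minimax and adaptive theory of the whole ball.

This is the setting of nonparametric functional regression [8]. The usual risk bound for kernel estimators balances a squared bias $\omega(h)^2$ against the reciprocal of $n$ times the probability of a ball of radius $h$; see [3] for nearest neighbours. Mas [15] proved corresponding lower bounds at a fixed point, and Chagny and Roche [6] selected the bandwidth from the data. Meister [16] obtained optimal integrated rates in the worst case over all designs whose support has a given entropy. These results do not identify the optimal prediction risk under a given Gaussian design.

That question has also arisen in operator learning. Lower bounds of logarithmic order appear in [13, 14], and Hermite approximation of Lipschitz maps is studied in [1]. The minimax bounds for Lipschitz operators in [2] agree on a logarithmic scale for exponentially decaying eigenvalues and leave a gap for polynomial decay. Closest to our work, Bizeul and Klartag [4] obtained the order $\log D/\log n$ for isotropic designs on $\mathbb R^D$, in a range where $n$ is subexponential in $D$. To our knowledge, matching bounds have not been available even for Brownian motion.

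We show that one quantity settles the problem for all Gaussian designs. Define
$$N_\lambda(h):=\#\Big\{k\in\mathbb Z^{\mathbb N}:\ \sum_jk_j^2/\lambda_j<h^{-2}\Big\},\tag{1.2}$$
where $k_j=0$ is required if $\lambda_j=0$. This number is finite. The minimax risk over functionals with modulus $\omega$ is of order
$$R_n(\omega,\lambda):=\sup_{0<h\le\sqrt{\lambda_1}}\min\Big\{\omega(h)^2,\ \frac{\sigma^2N_\lambda(h)}n\Big\},\tag{1.3}$$
and a single data-driven estimator attains this order. No condition is placed on the decay or the spacing of the eigenvalues. If only the coordinate vectors $k$ are counted in (1.2), then (1.3) becomes the rate of the linear model, so the remaining lattice points measure the cost of dropping linearity. For $\lambda_j\asymp j^{-2a}$ and Lipschitz $f$ we obtain $(\log n)^{-(2a+1)}$, whereas the small-ball rate is $(\log n)^{-(2a-1)}$.

Lattice counts like (1.2) are familiar from Sobolev classes on high-dimensional tori [11]. The use of Hermite expansions follows [1, 4], and the idea of turning a random polynomial into a Lipschitz function appears in [4]. Two steps are new here. The first is a localized basis, which is needed because the Gaussian Sobolev ball is in general larger than the Lipschitz ball. The second is a dimension-free argument showing that a random trigonometric polynomial with frequencies in (1.2) is close to a Lipschitz function.

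Section 2 introduces the estimator and its data-driven version. Section 3 establishes minimax-optimality and illustrates the rates. The technical proofs are gathered in the Appendix.

## 2. Methodology

A *modulus* is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. We say that $f$ has modulus $\omega$ if $|f(x)-f(y)|\le\omega(|x-y|)$ for all $x,y$. The class $\mathcal F_\omega(\mu)$ consists of all such $f$ with $|\int f\,d\mu|\le\omega(\sqrt{\lambda_1})$.

### 2.1. Localized projection estimator

Suppose first that $\mu$ is known. Let $e_j$ be eigenvectors of $\Gamma$, and let $G_j:=\langle X,e_j\rangle/\sqrt{\lambda_j}$ for $\lambda_j>0$. We split each score into a discrete and a continuous part. With $\Phi$ the standard normal distribution function, let $t_j\ge1$ be the integer satisfying $2^{-t_j-1}<\Phi(-|G_j|)\le2^{-t_j}$, and put
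$$Z_j:=\operatorname{sign}(G_j)\,t_j,\qquad V_j:=2^{t_j+1}\Phi(-|G_j|)-1 .$$
Then $P(Z_j=\pm t)=2^{-t-1}$, and $V_j$ is uniform on $(0,1]$ and independent of $Z_j$.

Given $h>0$, set $T:=\kappa h^{-2}$, where $\kappa\in(0,1)$ is a numerical constant fixed in Appendix C. If $T\lambda_1<1$, the system $\mathcal S(\mu,h)$ is empty. Otherwise let
$$q:=\max\{j:\ j\le T\lambda_j\},\qquad Z:=(Z_1,\dots,Z_q).$$
For a cell $z\in(\mathbb Z\setminus\{0\})^q$ write $|z|:=\sum_j|z_j|$, and define
$$p_z:=P(Z=z)=2^{-|z|-q},\qquad M_z:=2^{\lfloor(|z|-3q)_+/8\rfloor},\qquad T_z:=T/M_z^2 .$$
Let $c_0:=1$ and $c_l(v):=\sqrt2\cos(\pi lv)$ for $l\ge1$, and let $H_l$ be the normalized Hermite polynomials. For a finitely supported sequence $k$ of nonnegative integers, put
$$\varphi_{z,k}:=p_z^{-1/2}\,\mathbf 1_{\{Z=z\}}\prod_{j\le q}c_{k_j}(V_j)\prod_{j>q}H_{k_j}(G_j),\qquad 
\mathcal E(k):=\sum_{j\le q}\frac{k_j^2}{\lambda_j}+\sum_{j>q}\frac{k_j}{\lambda_j}.$$
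These functions form an orthonormal basis of $L^2(\mu)$. We retain
$$\mathcal S(\mu,h):=\{\varphi_{z,k}:\ T_z\lambda_1\ge1,\ \mathcal E(k)\le T_z\}.$$
Thus the leading scores are expanded in cosines on quantile cells, with lower resolution in unlikely cells, and the remaining scores are expanded in Hermite polynomials. The next assertion is proved in Appendix C.

**Proposition 2.1.** *There is a numerical constant $C$ such that, for every $\mu$ and $h>0$, the system $\mathcal S=\mathcal S(\mu,h)$ and the orthogonal projection $\Pi_{\mathcal S}$ onto its span satisfy*
$$\sum_{\varphi\in\mathcal S}\|\varphi^2\|_{16/15}\le N_\lambda(h),\qquad \|f-\Pi_{\mathcal S}f\|_2\le C\omega(h)$$
*for every modulus $\omega$ and every $f\in\mathcal F_\omega(\mu)$.*

The projection estimator is $\hat f_h:=\sum_{\varphi\in\mathcal S}\big(n^{-1}\sum_iY_i\varphi(X_i)\big)\varphi$. Hölder's inequality gives $\mathbb EY^2\varphi(X)^2\le(\mathbb EY^{32})^{1/16}\|\varphi^2\|_{16/15}$. Together with the moment bound (B.1), this yields
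$$\mathbb E\|\hat f_h-f\|_2^2\le C\Big\{\omega(h)^2+\big(\sigma^2+\omega(\sqrt{\lambda_1})^2\big)\frac{N_\lambda(h)}n\Big\}.\tag{2.1}$$

### 2.2. Data-driven projection estimator

Now let $\mu$ be unknown, with $\Gamma$ of infinite rank, and let $n\ge12$. Split the sample into three parts of size $n':=\lfloor n/3\rfloor$, and set
$$m:=\lfloor n^{1/12}\rfloor,\qquad\eta:=n^{-5/12},\qquad J:=\lceil4\log_2n\rceil .$$
Let $\hat\Gamma$ be the empirical covariance operator of the first part, with ordered eigenvectors $\hat e_j$. We consider two kinds of feature maps $P$:

(a) $Px=([x]_j/\sqrt{w_j})_{j\le m}$, for each nondecreasing sequence $w$ with $w_1=1$ and values in $\{1,2,4,\dots,2^J\}$;

(b) $Px=(\langle x,\hat e_j\rangle)_{j\le m'}$, for each $1\le m'\le m$.

Put $\hat\Sigma_P:=P\hat\Gamma P^*$ and $\bar\mu_P:=\mathcal N(0,(1+2\eta)\hat\Sigma_P)$. For $h\in\{2^i:i\in\mathbb Z,\ |i|\le J\}$ define
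$$\hat f_{P,h}(x):=\sum_{\varphi\in\mathcal S(\bar\mu_P,h)}\Big(\frac1{n'}\sum_{i\in\text{second part}}Y_i\varphi(PX_i)\Big)\varphi(Px).$$
The collection $\mathcal C$ of candidates consists of all $\hat f_{P,h}$ and of the linear least squares fits on $[X]_1,\dots,[X]_j$ for $0\le j\le n'/2$, computed from the second part. The case $j=0$ gives the zero function.

Let $t^\tau$ denote $t$ clipped to $[-\tau,\tau]$, with $\tau:=\log n$. The data-driven estimator $\hat f$ is the function $g^\tau$, $g\in\mathcal C$, that minimizes $\sum_i(Y_i^\tau-g^\tau(X_i))^2$ over the third part.

**Lemma 2.2.** *Suppose that $\sigma\le v$ and $\|f\|_p\le v\sqrt p$ for all $p\ge1$. Then*
$$\mathbb E\|\hat f-f\|_2^2\le C\,\mathbb E\min_{g\in\mathcal C}\|g-f\|_2^2+C(v)\frac{(\log n)^4}n .$$

*Proof.* Let $f_\tau:=\mathbb E[Y^\tau\mid X=\cdot\,]$. Responses and candidates are bounded by $\tau$, so the hold-out inequality [9, Theorem 7.1] gives
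$$\mathbb E\|\hat f-f_\tau\|_2^2\le2\,\mathbb E\min_{g\in\mathcal C}\|g^\tau-f_\tau\|_2^2+C\tau^2(1+\log\#\mathcal C)/n' .$$
There are at most $(m+1)^J$ maps of kind (a), so $\log\#\mathcal C\le C(\log n)^2$. Since $Y$ and $f(X)$ are sub-Gaussian, both $\|f_\tau-f\|_2^2$ and $\|f^\tau-f\|_2^2$ are at most $C(v)/n$. Finally, $|g^\tau-f^\tau|\le|g-f|$. ∎

It remains to control a single candidate. Write $\Sigma_P:=P\Gamma P^*$ and $f_P:=\mathbb E[f(X)\mid PX=\cdot\,]$, with the first part of the sample held fixed. For a covariance matrix $\Sigma$, let $N_\Sigma$ be the count (1.2) for its eigenvalues. The following bound is proved in Appendix D.

**Proposition 2.3.** *Condition on the first part of the sample. Suppose that $\eta\le1/4$, that*
$$(1-\eta)\Sigma_P\preceq\hat\Sigma_P\preceq(1+\eta)\Sigma_P,\tag{2.2}$$
*and that $f_P\in\mathcal F_{\omega'}(\mathcal N(0,\Sigma_P))$ for a modulus $\omega'$. Put $v:=\sigma+\|f\|_{32}+\omega'(\|\Sigma_P\|_{\rm op}^{1/2})$. Then*
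$$\mathbb E\|\hat f_{P,h}-f\|_2^2\le\|f-f_P\circ P\|_2^2+C\Big\{\omega'(h)^2+v^2\frac{N_{2\Sigma_P}(h)}n+v^2n^{-2/3}\Big\}.$$

## 3. Minimax-optimality

### 3.1. Notations and basic assumptions

The benchmark is the minimax risk when $\mu$, $\omega$ and $\sigma$ are known,
$$\mathcal R_n^*(\omega,\mu):=\inf_{\tilde f}\sup_{f\in\mathcal F_\omega(\mu)}\mathbb E\|\tilde f-f\|_2^2 .$$
Weighted norms reduce to this case. For weights $b$, let $b^{-1/2}x$ have coefficients $[x]_j/\sqrt{b_j}$, and let $\mu_b$ be the law of $b^{-1/2}X$. We write $f\in\mathcal F_{\omega,b}(\mu)$ if $f(x)=F(b^{-1/2}x)$ for some $F\in\mathcal F_\omega(\mu_b)$. The minimax risk over this class is $\mathcal R_n^*(\omega,\mu_b)$. For $\omega(h)=\sqrt r\,h$, its linear members are the slopes in $\mathcal F_b^r$.

The next assumption is used only for adaptation to unknown weights.

**Assumption 3.1.** The space $\mathbb H$ is infinite-dimensional. The sequence $b$ is nondecreasing, the sequence $\gamma$ is positive and nonincreasing, and $b_1=\gamma_1=1$. For some $d\ge1$,
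$$d^{-1}\operatorname{diag}(\gamma)\preceq\Gamma\preceq d\operatorname{diag}(\gamma)$$
in the fixed basis.

By the Heinz inequality, the last condition holds for every operator in the link class $\mathcal G_\gamma^d$ of [7]. Under Assumption 3.1, the ordered eigenvalues of the covariance operator of $\mu_b$ lie within a factor $d$ of $\nu_j:=\gamma_j/b_j$.

**Illustration 3.1.** Let $\omega(h)=\sqrt r\,h^s$ with $0<s\le1$. We consider three configurations.

- **[P]** $b_j=j^{2p}$ and $\gamma_j=j^{-2a}$, with $p\ge0$ and $a>1/2$. Brownian motion in $L^2[0,1]$ has the eigenvalue decay $a=1$.
- **[E]** $\gamma_j/b_j\asymp e^{-aj}$, with $a>0$.
- **[I]** $X$ is standard normal on $\mathbb R^D$, and $s=1$.

### 3.2. Minimax optimal estimation

The following lower bound is proved in Appendix E.

**Proposition 3.1.** *There is a numerical constant $c>0$ such that $\mathcal R_n^*(\omega,\mu)\ge c\min\{\omega(h)^2,\sigma^2N_\lambda(h)/n\}$ for all $0<h\le\sqrt{\lambda_1}$.*

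**Theorem 3.2.** *There are numerical constants $c,C>0$ such that, for every centred Gaussian design, every modulus $\omega$, every $\sigma>0$ and every $n\ge1$,*
$$c\,R_n(\omega,\lambda)\ \le\ \mathcal R_n^*(\omega,\mu)\ \le\ C\Big(1+\frac{\omega(\sqrt{\lambda_1})^2}{\sigma^2}\Big)R_n(\omega,\lambda).$$

*Proof.* The lower bound is Proposition 3.1. Write $R:=R_n(\omega,\lambda)$. If $\omega(\sqrt{\lambda_1})^2\le2R$, the zero estimator has risk at most $CR$ by (B.1). Otherwise continuity provides $h<\sqrt{\lambda_1}$ with $\omega(h)^2=2R$. By the definition of $R$, this $h$ satisfies
$$\omega(h)^2=2R\qquad\text{and}\qquad\sigma^2N_\lambda(h)/n\le R.\tag{3.1}$$
The upper bound now follows from (2.1). ∎

**Illustration 3.2 (continued).** The computations in Appendix F give the following minimax rates.

- **[P]** $(\log n)^{-s(2p+2a+1)}$.
- **[E]** $(\log n)^{-s/2}\exp(-2s\sqrt{a\log n})$.
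- **[I]** Uniformly in $D$ and $n\ge2$,
$$\frac{\log(eD/\log n)}{\log n}\quad\text{for }D\le n\le e^D,\qquad \frac1D\,n^{-2/(D+2)}\quad\text{for }n\ge e^D.$$

Case [I] joins the regime of [4] to the rate of Stone [17], with the correct dependence on the dimension. In case [P], small-ball probabilities give only $(\log n)^{-s(2p+2a-1)}$. A better analysis of the classical estimators cannot close this gap, as we now show.

**Proposition 3.3.** *Let $\omega(h)=\sqrt r\,h$ and $\tilde f(x)=\sum_iW_i(x)Y_i$. Suppose that the weights depend only on $x,X_1,\dots,X_n$, and that $W_i\ge0$ and $\sum_iW_i\le1$. Then, with $l:=\lceil18\log(n+1)\rceil$,*
$$\sup_{f\in\mathcal F_\omega(\mu)}\mathbb E\|\tilde f-f\|_2^2\ge r\lambda_l/3 .$$

*Proof.* Assume $\lambda_l>0$. Let $G,G^1,\dots,G^n\in\mathbb R^l$ collect the first $l$ standardized scores of a new curve $X$ and of the sample. Projecting onto $G/|G|$ gives
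$$\Big|G-\sum_iW_i(X)G^i\Big|\ge|G|-\max\Big(0,\max_i\langle G/|G|,G^i\rangle\Big).$$
The right side has expectation at least $\sqrt{l-1}-\sqrt{2\log(n+1)}\ge\sqrt{l/3}$. Hence $\mathbb E(G_j-\sum_iW_i(X)G^i_j)^2\ge1/3$ for some $j\le l$. The noise is centred and independent of the design, so the risk at $f=\sqrt r\langle\cdot,e_j\rangle$ is at least $r\lambda_j/3$. ∎

In case [P] with $s=1$, kernel and nearest neighbour averages of this form therefore lose at least a factor $\log n$.

**Remark 3.1.** Theorem 3.2 extends to $X=\sum_j\sqrt{\lambda_j}\,Q_j(G_j)e_j$, where the $Q_j$ are increasing and $K$-Lipschitz and the scores $Q_j(G_j)$ are centred with densities bounded by $K$. The constants then depend on $K\ge1$. For the upper bound, $f$ has modulus $K\omega$ as a function of $\sum_j\sqrt{\lambda_j}G_je_j$. For the lower bound, replace $\Phi$ in Appendix E by the distribution functions of the scores.

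### 3.3. Minimax-optimality of the data-driven estimation procedure

**Theorem 3.4.** *The estimator $\hat f$ of Section 2.2 has the following properties.*

*(i) Under Assumption 3.1, for every modulus $\omega$ and all $n\ge12$,*
$$\sup_{f\in\mathcal F_{\omega,b}(\mu)}\mathbb E\|\hat f-f\|_2^2\le C\,R_n(\omega,\gamma/b)\le C'\,\mathcal R_n^*(\omega,\mu_b),$$
*where $C$ and $C'$ depend only on $d$, $\sigma$ and $\omega(1)$.*

*(ii) For every $\Gamma$ of infinite rank and every modulus $\omega$, with no link condition,*
$$\limsup_{n\to\infty}\ \frac{\sup_{f\in\mathcal F_\omega(\mu)}\mathbb E\|\hat f-f\|_2^2}{\mathcal R_n^*(\omega,\mu)}\le C,$$
*where $C$ depends only on $\sigma$ and $\omega(\sqrt{\lambda_1})$.*

*(iii) Under Assumption 3.1, if $f=\langle\beta,\cdot\rangle$ with $\beta\in\mathcal F_b^r$, then*
$$\mathbb E\|\hat f-f\|_2^2\le C(d,\sigma,r)\Big\{\min_{j\ge1}\max\Big(\frac{\gamma_j}{b_j},\frac jn\Big)+\frac{(\log n)^4}n\Big\}.$$

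The first term in (iii) is the prediction rate of [5, 7]. In case [P] it dominates the remainder, so one estimator is minimax for the linear and the nonparametric model simultaneously.

*Proof.* By (B.1), Lemma 2.2 applies in all three cases. Since $0\in\mathcal C$, the minimum over $\mathcal C$ is always bounded by a constant. An exceptional event therefore costs at most a constant times its probability.

(i) Write $R:=R_n(\omega,\nu)$ with $\nu=\gamma/b$. Since $N_\nu(h)\ge1/h$ and $\omega(h)\ge\omega(1)h$ for $h\le1$, the choice $h=n^{-1/3}$ gives
$$R\ge\min(\omega(1)^2,\sigma^2)\,n^{-2/3}.$$
Terms of order $n^{-2/3}$ are thus harmless, and we may assume that $n$ exceeds a constant depending on $d$, $\sigma$ and $\omega(1)$.

If $\omega(1)^2\le2R$, the zero candidate suffices. Otherwise choose $h$ as in (3.1) for the sequence $\nu$. Then $N_\nu(h)\le Cn$, which implies
$$h\ge n^{-2}\qquad\text{and}\qquad\nu_m\le13h^2.$$
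The first inequality follows from $N_\nu(h)\ge1/h$. If the second failed, every zero-one vector with thirteen ones among the first $m$ coordinates would be counted. This would give $N_\nu(h)\ge\binom m{13}\ge cn^{13/12}$, a contradiction.

Let $P$ be the map of kind (a) with $w_j:=\min(2^{\lfloor\log_2b_j\rfloor},2^J)$. Apply Lemma B.3 to $b^{-1/2}X$, split after the $m$th coordinate, with $t_1=\nu_m/d$ and $t_2=d\nu_{m+1}$. As $w\le b$, it shows that $f_P$ has modulus $\omega':=2d\omega$ and that $\|f-f_P\circ P\|_2^2\le C\omega(h)^2$. Moreover $1/d\le\|\Sigma_P\|_{\rm op}\le d$, so
$$|\mathbb Ef_P(PX)|\le\omega(\sqrt d)\le\omega'(\|\Sigma_P\|_{\rm op}^{1/2}).$$
Hence $f_P\in\mathcal F_{\omega'}(\mathcal N(0,\Sigma_P))$. By (A.1), condition (2.2) fails with probability at most $2\exp(-cn^{1/6})$.

The $j$th eigenvalue of $2\Sigma_P$ is at most $2d\gamma_j/w_j\le4d\max(\nu_j,n^{-4}/2)$. Choose the grid point $\tilde h\in[2\sqrt d\,h,4\sqrt d\,h)$. Every $k$ counted by $N_{2\Sigma_P}(\tilde h)$ satisfies
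$$\sum_j\frac{k_j^2}{\max(\nu_j,n^{-4}/2)}<h^{-2}\le n^4 .$$
So $k_j=0$ whenever $\nu_j<n^{-4}/2$, and consequently $N_{2\Sigma_P}(\tilde h)\le N_\nu(h)$. Proposition 2.3, Lemma 2.2 and (3.1) now give the first inequality of (i).

For the second inequality, the eigenvalues $\lambda$ associated with $\mu_b$ satisfy $\lambda_j\ge\nu_j/d$. Replacing $h$ by $h/\sqrt d$ in (1.3) gives $R\le d\,R_n(\omega,\lambda)$, and Theorem 3.2 applies.

(ii) Here $R:=R_n(\omega,\lambda)\to0$. For large $n$ we may therefore choose $h$ as in (3.1), and $h\to0$. Since $N_\lambda(h)\le Cn$, the lower bound in (B.3), applied with arbitrarily large fixed $q$, gives $h=n^{-o(1)}$. Thus $R=n^{-o(1)}$, and every polynomially small term is $o(R)$.

We have $\mathbb E\|\hat\Gamma-\Gamma\|_{\rm HS}^2\le3(\operatorname{tr}\Gamma)^2/n'$. Hence the event $\|\hat\Gamma-\Gamma\|_{\rm op}\le\eta h^2$ fails with probability $O(n^{-1/6}h^{-4})=o(R)$. On this event, let $m'$ be the number of eigenvalues of $\hat\Gamma$ exceeding $2h^2$. By Weyl's inequality, $1\le m'\le\operatorname{tr}\Gamma/h^2\le m$ for large $n$. Let $P$ be the corresponding map of kind (b).

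Then $\Sigma_P\succeq h^2I$, condition (2.2) holds, and $\lambda_1/2\le\|\Sigma_P\|_{\rm op}\le\lambda_1$. The component of $X$ orthogonal to $\hat e_1,\dots,\hat e_{m'}$ has covariance at most $3h^2I$. Lemma B.3 gives $f_P\in\mathcal F_{2\omega}(\mathcal N(0,\Sigma_P))$ and $\|f-f_P\circ P\|_2^2\le C\omega(h)^2$.

By interlacing, the $j$th eigenvalue of $\Sigma_P$ is at most $\lambda_j$. So $N_{2\Sigma_P}(\tilde h)\le N_\lambda(h)$ for the grid point $\tilde h\in[\sqrt2h,2\sqrt2h)$. Proposition 2.3, Lemma 2.2 and Theorem 3.2 yield (ii).

(iii) The squared $L^2(\mu)$ distance $s_j$ from $f$ to the span of $[\cdot]_1,\dots,[\cdot]_j$ is at most $dr\nu_{j+1}$. Under Gaussian design, the least squares fit has risk
$$s_j+\frac{(\sigma^2+s_j)j}{n'-j-1}\le C\Big(\nu_{j+1}+\frac jn\Big),\qquad j\le n'/2 .$$
For larger $j$, the zero candidate satisfies the same final bound. Lemma 2.2 completes the proof. ∎

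**Remark 3.2.** The estimator is designed to show what is attainable. Its constants are not tuned for practice, and $\mathcal C$ has $n^{O(\log n)}$ members. We do not treat smoothness beyond Lipschitz, function-valued responses, or the limit of vanishing noise.

## APPENDIX

## A. Notation

In the Appendix, $c$ and $C$ are numerical constants unless stated otherwise. For an integer sequence $k$ we put $E(k):=\sum_jk_j^2/\lambda_j$, and we write $\bar N(T):=\#\{k:E(k)\le T\}$.

We use three standard Gaussian facts. An $L$-Lipschitz function of a standard Gaussian sequence has centred $L^p$ norm at most $CL\sqrt p$. A polynomial $Q$ of degree $l$ in Gaussian variables satisfies $\|Q\|_4\le3^{l/2}\|Q\|_2$. Finally, for an $n'\times m$ standard Gaussian matrix with $m\le n'$,
$$P\big(\text{all singular values lie within }\sqrt m+t\text{ of }\sqrt{n'}\big)\ge1-2e^{-t^2/2}.\tag{A.1}$$

## B. Preliminary results

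**Lemma B.1.** *Let $f$ have modulus $\omega$, and let $h>0$.*

*(i) For all $t\ge0$, $\ \omega(h)\min(1,t/h)\le\omega(t)\le\omega(h)\max(1,t/h)$.*

*(ii) There is a function $f_h$ with Lipschitz constant $\omega(h)/h$ such that $|f-f_h|\le\omega(h)$.*

*(iii) If $X$ is Gaussian with covariance at most $h^2I$, then $f(X)-\mathbb Ef(X)$ has $L^p$ norm at most $C\sqrt p\,\omega(h)$ for all $p\ge1$.*

*Proof.* Part (i) follows from monotonicity and concavity. For (ii), take
$$f_h(x):=\inf_y\{f(y)+\omega(h)|x-y|/h\}.$$
Clearly $f_h\le f$, and (i) gives $f_h\ge f-\omega(h)$. For (iii), note that $f_h(X)$ is an $\omega(h)$-Lipschitz function of a standard Gaussian sequence. ∎

In particular,
$$\|f\|_p\le C\sqrt p\,\omega(\sqrt{\lambda_1})\qquad\text{for all }f\in\mathcal F_\omega(\mu).\tag{B.1}$$

**Lemma B.2.** *Let $M,q\ge1$ be integers with $\lambda_q>0$, and let $T,h,\theta>0$. Put $\vartheta(t):=\sum_{l\in\mathbb Z}e^{-tl^2}$. Then*
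$$M^q\,\bar N(T)\le\bar N\big(2M^2(T+q/\lambda_q)\big),\tag{B.2}$$
$$\prod_{j\le q}\Big(\frac{\lambda_j}{qh^2}\Big)^{1/2}\le N_\lambda(h)\le e^{\theta/h^2}\prod_{j:\lambda_j>0}\vartheta(\theta/\lambda_j).\tag{B.3}$$

*Proof.* For $u\in\{0,\dots,M-1\}^q$, extended by zeros, the map $(k,u)\mapsto Mk+u$ is injective. It satisfies $E(Mk+u)\le2M^2E(k)+2M^2q/\lambda_q$, which proves (B.2).

For the lower bound in (B.3), count the vectors supported on the first $q$ coordinates with $|k_j|<(\lambda_j/(qh^2))^{1/2}$. An interval $(-x,x)$ contains at least $x$ integers. For the upper bound, sum $\exp\{\theta(h^{-2}-E(k))\}$ over all $k$. ∎

**Lemma B.3.** *Let $X=X'+X''$ be the decomposition of $X$ along a finite-dimensional subspace and its orthogonal complement. Suppose that $\operatorname{Cov}X'\succeq t_1I$ on that subspace and that $\operatorname{Cov}X''\preceq t_2I$. If $f$ has modulus $\omega$, then $\mathbb E[f(X)\mid X'=\cdot\,]$ has modulus $(1+t_2/t_1)^{1/2}\omega$, and*
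$$\mathbb E\big(f(X)-\mathbb E[f(X)\mid X']\big)^2\le C\omega(\sqrt{t_2})^2 .$$

*Proof.* Gaussian regression gives $X''=AX'+\zeta$, where $\zeta$ is independent of $X'$ and
$$A\operatorname{Cov}(X')A^*+\operatorname{Cov}\zeta\preceq t_2I .$$
Hence $\|A\|_{\rm op}^2\le t_2/t_1$ and $\operatorname{Cov}\zeta\preceq t_2I$. The conditional mean at $u$ is $\mathbb Ef(u+Au+\zeta)$. Apply parts (i) and (iii) of Lemma B.1. ∎

## C. Proof of Proposition 2.1

If $T\lambda_1<1$, the system is empty. In that case (B.1) gives $\|f\|_2\le C\omega(\sqrt{\lambda_1})\le C\omega(h)$, because $\sqrt{\lambda_1}<h$. From now on assume $T\lambda_1\ge1$, so that $q\ge1$. Call a cell $z$ *retained* if $T_z\lambda_1\ge1$.

**Size of the system.** By the maximality of $q$, every $k$ with $\mathcal E(k)\le T$ satisfies
$$\sum_{j>q}k_j\le T\lambda_{q+1}<q+1 .\tag{C.1}$$
Replace each nonzero $k_j$ with $j>q$ by $1$. This maps $\{k:\mathcal E(k)\le T_z\}$ into $\{k:E(k)\le T_z\}$. There are $\binom ql\le2^q$ vectors of $l$ positive integers with sum at most $q$, so by (C.1) the map is at most $2^q$-to-one.

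For a retained cell, apply (B.2) with $M=M_z$ to the first coordinate alone. It gives
$$M_z\bar N(T_z)\le\bar N\big(2M_z^2(T_z+1/\lambda_1)\big)\le\bar N(4T).$$
The cell therefore carries at most $2^q\bar N(4T)/M_z$ basis functions.

The product of cosines has square at most $2^q$. By (C.1), the Hermite factor has degree at most $q$, and it is independent of $Z$. Hence
$$\|\varphi_{z,k}^2\|_{16/15}\le2^q\,3^q\,p_z^{-1/16}.$$
Since $M_z\ge\frac12\,2^{(|z|-3q)/8}$,
$$\sum_z\frac{p_z^{-1/16}}{M_z}\le2\cdot2^{7q/16}\Big(2\sum_{t\ge1}2^{-t/16}\Big)^q .$$
Consequently there is a numerical integer $K$ with $\sum_{\varphi\in\mathcal S}\|\varphi^2\|_{16/15}\le K^q\bar N(4T)$.

Now apply (B.2) to the first $q$ coordinates, with $M=K$. As $q/\lambda_q\le T$, it gives $K^q\bar N(4T)\le\bar N(10K^2T)$. We fix $\kappa:=1/(11K^2)$. Then $10K^2T<h^{-2}$, which proves the first assertion.

**Approximation error.** Let $g:=f_h$ be as in Lemma B.1(ii), with Lipschitz constant $L:=\omega(h)/h$. It suffices to show that $\|g-\Pi_{\mathcal S}g\|_2^2\le CL^2/T$. Since $h\le\sqrt{\lambda_1}$, (B.1) and Lemma B.1(i) give $\|g\|_4\le CL\sqrt{\lambda_1}$.

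Fix a cell $z$, and regard $g$ on it as a function $F$ of $V_1,\dots,V_q,G_{q+1},G_{q+2},\dots$. With $\phi:=\Phi'$, Mills' ratio gives
$$\Big|\frac{dG_j}{dV_j}\Big|=\frac{2^{-|z_j|-1}}{\phi(G_j)}\le\frac{\Phi(-|G_j|)}{\phi(G_j)}\le\sqrt{\pi/2}\le\pi .$$
Suppose first that $g$ depends on finitely many scores. Then, almost everywhere,
$$\sum_{j\le q}\frac{(\partial_{V_j}F)^2}{\pi^2\lambda_j}+\sum_{j>q}\frac{(\partial_{G_j}F)^2}{\lambda_j}\le|\nabla g|^2\le L^2 .$$
The functions $c_l$ and $H_l$ diagonalize the respective one-dimensional Dirichlet forms, with eigenvalues $\pi^2l^2$ and $l$. Integrating over the cell and using Parseval's identity, we obtain
$$\sum_k\mathcal E(k)\,\langle g,\varphi_{z,k}\rangle^2\le p_zL^2 .\tag{C.2}$$
For general $g$, apply this to the conditional expectation of $g$ given the first $l\ge q$ scores. That function is again $L$-Lipschitz, and it has the same coefficients for all $k$ supported on these scores. Letting $l\to\infty$ proves (C.2).

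A retained cell thus contributes at most $p_zL^2M_z^2/T$ to the squared error. On the other cells we use the Cauchy–Schwarz and Markov inequalities. This gives
$$\|g-\Pi_{\mathcal S}g\|_2^2\le\frac{L^2\,\mathbb EM_Z^2}T+\|g\|_4^2\,P(M_Z^2>T\lambda_1)^{1/2}\le\frac{CL^2}T\,(\mathbb EM_Z^4)^{1/2}.$$
Finally, $\mathbb E2^{|Z_1|/2}=1/(\sqrt2-1)<2^{3/2}$, and therefore
$$\mathbb EM_Z^4\le1+2^{-3q/2}\big(\mathbb E2^{|Z_1|/2}\big)^q\le2 .\qquad∎$$

## D. Proof of Proposition 2.3

Write $\Sigma:=\Sigma_P$, $\bar\Sigma:=(1+2\eta)\hat\Sigma_P$ and $\bar\mu:=\bar\mu_P$. Condition (2.2) implies
$$\Sigma\preceq\bar\Sigma\preceq(1+4\eta)\Sigma\preceq2\Sigma .$$
Let $\varrho$ be the density of $\mathcal N(0,\Sigma)$ with respect to $\bar\mu$. Choose coordinates $y$ in which $\bar\mu$ is standard normal and $\Sigma$ is diagonal. Then
$$\log\varrho=\tfrac12\sum_j\log(1+a_j)-\tfrac12\sum_ja_jy_j^2,\qquad0\le a_j\le4\eta,$$
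with at most $m$ terms. Since $\eta m\le n^{-1/3}$, it follows that $\varrho\le e^2$ and $|\varrho-1|\le C\eta(m+|y|^2)$. In particular,
$$\|\varrho-1\|_{L^4(\bar\mu)}\le Cn^{-1/3}.\tag{D.1}$$

Let $u:=\int f_P\,d\bar\mu$. Lemma B.1(iii) and the bound $\varrho\le e^2$ give
$$|u|\le\Big|\int f_P\varrho\,d\bar\mu\Big|+\int|f_P-u|\varrho\,d\bar\mu\le C\omega'(\|\bar\Sigma\|_{\rm op}^{1/2}).$$
Thus $f_P\in\mathcal F_{C\omega'}(\bar\mu)$ and $\|f_P\|_{L^4(\bar\mu)}\le Cv$.

Put $\mathcal S:=\mathcal S(\bar\mu,h)$, and regard $\hat f_{P,h}$ as a function of $Px$. Its expectation is $\Pi_{\mathcal S}(f_P\varrho)$, where the projection is taken in $L^2(\bar\mu)$. By Proposition 2.1 and (D.1), its squared bias in $L^2(\bar\mu)$ is at most
$$2\|f_P-\Pi_{\mathcal S}f_P\|_{L^2(\bar\mu)}^2+2\|f_P(\varrho-1)\|_{L^2(\bar\mu)}^2\le C\omega'(h)^2+Cv^2n^{-2/3}.$$
By Hölder's inequality and $\varrho\le e^2$, its integrated variance is at most
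$$\frac1{n'}\sum_{\varphi\in\mathcal S}\mathbb EY^2\varphi(PX)^2\le\frac{Cv^2}n\sum_{\varphi\in\mathcal S}\|\varphi^2\|_{L^{16/15}(\bar\mu)}\le Cv^2\,\frac{N_{2\Sigma}(h)}n .$$
Passing from $\bar\mu$ to $\mathcal N(0,\Sigma)$ costs a factor $e^2$. The claim follows because $f-f_P\circ P$ is orthogonal to all functions of $PX$. ∎

## E. Proof of Proposition 3.1

Let $B$ be the set counted in (1.2), and put $N:=\#B$. The set $B$ is symmetric, and its elements are supported on the finite set $I:=\{j:\lambda_j>h^2\}$. Define $v:\mathbb H\to\mathbb R^I$ by
$$v_j(x):=\sqrt{\lambda_j}\,\Phi\big(\langle x,e_j\rangle/\sqrt{\lambda_j}\big).$$
This map has Lipschitz constant at most $2/5$, and $(v_j(X)/\sqrt{\lambda_j})_{j\in I}$ is uniform on $[0,1]^I$.

**A random trigonometric polynomial.** For $k\in B$ let
$$\alpha_k:=2\pi(k_j/\sqrt{\lambda_j})_{j\in I},\qquad\chi_k(y):=\cos\langle\alpha_k,y\rangle+\sin\langle\alpha_k,y\rangle .$$
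Then $|\alpha_k|\le2\pi/h$, and the functions $\chi_k\circ v$ are orthonormal in $L^2(\mu)$. With independent standard normal variables $\xi=(\xi_k)_{k\in B}$, set
$$g(y):=N^{-1/2}\sum_{k\in B}\xi_k\chi_k(y).$$
Since $\chi_k^2+\chi_{-k}^2=2$, the variable $g(y)$ is standard normal for each $y$. The derivative tensors of $g$ satisfy
$$\mathbb E\|D^lg(y)\|_{\rm HS}^2\le\frac2N\sum_{k\in B}|\alpha_k|^{2l}\le2\Big(\frac{2\pi}h\Big)^{2l}.$$
Let $\Omega(y):=\sup_{|u|\le h/100}|g(y+u)-g(y)|$. The function $g$ is entire, so Taylor's formula bounds $\Omega(y)$ by $\sum_{l\ge1}(h/100)^l\|D^lg(y)\|_{\rm HS}/l!$. Minkowski's inequality then gives
$$(\mathbb E\,\Omega(y)^2)^{1/2}\le\sqrt2\,(e^{2\pi/100}-1)<0.1 .\tag{E.1}$$
This bound does not depend on the number of coordinates.

**A Lipschitz modification.** Let $g_0$ be $g$ clipped to $[-2,2]$, and define
$$\tilde g(y):=\inf_u\{g_0(y+u)+400|u|/h\}.$$
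For every $\xi$, the function $\tilde g$ is bounded by $2$ and has Lipschitz constant $400/h$. Vectors with $|u|>h/100$ cannot improve on $u=0$ in the infimum. Hence $0\le g_0-\tilde g\le\Omega$. Moreover $\mathbb E(|g(y)|-2)_+^2<0.012$. Together with (E.1), this yields
$$\big(\mathbb E(g(y)-\tilde g(y))^2\big)^{1/2}\le1/4\qquad\text{for every }y.\tag{E.2}$$

Now set
$$\delta^2:=\min\Big\{\frac{\omega(h)^2}{160^2},\ \frac{\sigma^2N}{4n}\Big\},\qquad f_\xi:=\delta\,\tilde g\circ v .$$
By Lemma B.1(i),
$$|f_\xi(x)-f_\xi(x')|\le160\,\delta\min(1,|x-x'|/h)\le\omega(|x-x'|).$$
Also $|f_\xi|\le2\delta\le\omega(\sqrt{\lambda_1})$. Thus $f_\xi\in\mathcal F_\omega(\mu)$ for every $\xi$.

**The Bayes risk.** Generate the sample from $f_\xi$. The mutual information between $\xi$ and the sample is at most the average Kullback–Leibler divergence from the model with $f=0$. It is therefore at most $2n\delta^2/\sigma^2\le N/2$. The Gaussian rate–distortion inequality
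$$I(\xi;\hat\xi)\ge\frac N2\log\frac N{\mathbb E|\hat\xi-\xi|^2}$$
then shows that $\mathbb E|\hat\xi-\xi|^2\ge N/e$ for every estimator $\hat\xi$.

Given an estimator $\tilde f$ of finite risk, take $\hat\xi_k:=\sqrt N\,\delta^{-1}\int\tilde f\,(\chi_k\circ v)\,d\mu$. Bessel's inequality gives $\mathbb E\|\delta^{-1}\tilde f-g\circ v\|_2^2\ge1/e$. By (E.2) and the triangle inequality,
$$\big(\mathbb E\|\tilde f-f_\xi\|_2^2\big)^{1/2}\ge\delta\,(e^{-1/2}-1/4)\ge\delta/3 .$$
The maximal risk dominates this average risk, which proves the proposition. ∎

## F. Rates in Illustration 3.2

In this appendix, constants may depend on $\sigma$, $r$, $s$, $a$ and $p$. By monotonicity, $R_n\ge\omega(h)^2$ if $\sigma^2N_\lambda(h)/n\ge\omega(h)^2$, and $R_n\le\omega(h)^2$ under the reverse inequality. We also use that $\vartheta(t)\le Ct^{-1/2}$ for $t\le1$, and that $\log\vartheta(t)\le Ce^{-t}$ for $t\ge1$.

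In cases [P] and [E] take $\lambda=\gamma/b$. Put
$$h_q^2:=\lambda_q/q,\qquad I_q:=\tfrac12\sum_{j\le q}\log(\lambda_j/\lambda_q).$$
In both cases $\sum_{j>q}e^{-\lambda_q/\lambda_j}\le Cq$. So (B.3) with $\theta=\lambda_q$ gives
$$\log N_\lambda(h_q)\le I_q+Cq,\qquad\log N_\lambda(h_q/e)\ge I_q+q .$$

**[P]** Here $I_q\le Cq$ and $\log(1/\omega(h_q))=O(\log q)$. Taking $q$ to be a large, respectively small, multiple of $\log n$ shows that $R_n\asymp\omega(h_q)^2$ with $q\asymp\log n$. The stated rate follows from $h_q^2=q^{-(2p+2a+1)}$.

**[E]** Here $I_q=aq^2/4+O(q)$ and $\log(1/\omega(h_q))=O(q)$. Take $q=2\sqrt{(\log n)/a}\pm C$ with $C$ large. This gives
$$R_n\asymp\omega(h_q)^2,\qquad h_q^2\asymp(\log n)^{-1/2}\exp\big(-2\sqrt{a\log n}\big).$$

**[I]** Write $T=h^{-2}$. For $2\le T\le D$ we have $\log N_\lambda(h)\asymp T\log(eD/T)$. The lower bound counts the vectors with $\lceil T\rceil-1$ entries equal to $\pm1$, and the upper bound is (B.3) with $\theta=\log(eD/T)$. For $T\ge D$, (B.3) with $q=D$ and $\theta=D/T$ gives $N_\lambda(h)^{2/D}\asymp T/D$. Balancing $1/T$ against $N_\lambda(h)/n$ yields the two stated rates.

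## References

[1] Adcock, B., Griebel, M. and Maier, G. (2024). The sample complexity of learning Lipschitz operators with respect to Gaussian measures. Preprint.

[2] Adcock, B., Maier, G. and Parhi, R. (2025). Towards sharp minimax risk bounds for operator learning. Preprint.

[3] Biau, G., Cérou, F. and Guyader, A. (2010). Rates of convergence of the functional $k$-nearest neighbor estimate. *IEEE Trans. Inform. Theory* **56** 2034–2040.

[4] Bizeul, P. and Klartag, B. (2025). Entropy and learning of Lipschitz functions under log-concave measures. Preprint.

[5] Cardot, H. and Johannes, J. (2010). Thresholding projection estimators in functional linear models. *J. Multivariate Anal.* **101** 395–408.

[6] Chagny, G. and Roche, A. (2016). Adaptive estimation in the functional nonparametric regression model. *J. Multivariate Anal.* **146** 105–118.

[7] Comte, F. and Johannes, J. (2012). Adaptive functional linear regression. *Ann. Statist.* **40** 2765–2797.

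[8] Ferraty, F. and Vieu, P. (2006). *Nonparametric Functional Data Analysis*. Springer, New York.

[9] Györfi, L., Kohler, M., Krzyżak, A. and Walk, H. (2002). *A Distribution-Free Theory of Nonparametric Regression*. Springer, New York.

[10] Hucker, L. and Wahl, M. (2022). A note on the prediction error of principal component regression in high dimensions. arXiv:2212.04959.

[11] Ingster, Yu. and Stepanova, N. (2011). Estimation and detection of functions from anisotropic Sobolev classes. *Electron. J. Stat.* **5** 484–506.

[12] Kim, J., Fu, H., Bartlett, P., Lee, J. D. and Wu, J. (2026). Principal component regression dominates all monotone spectral filters for linear regression. arXiv:2609.39440.

[13] Kovachki, N. B., Lanthaler, S. and Mhaskar, H. (2024). Data complexity estimates for operator learning. Preprint.

[14] Lanthaler, S. (2024). Operator learning of Lipschitz operators: an information-theoretic perspective. Preprint.

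[15] Mas, A. (2012). Lower bound in regression for functional data by representation of small ball probabilities. *Electron. J. Stat.* **6** 1745–1778.

[16] Meister, A. (2016). Optimal classification and nonparametric regression for functional data. *Bernoulli* **22** 1729–1744.

[17] Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. *Ann. Statist.* **10** 1040–1053.

[18] Yan, S. and Yao, F. (2026). Functional linear regression from sparse to dense designs: a pooling-ridge method and minimax optimality. arXiv:2608.25468.
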